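# A short proof of the Cohen–Samorodnitsky random rewards theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Samorodnitsky proved that the total reward of many independent random walkers in heavy-tailed random sceneries converges to a local time fractional stable motion. We give a short proof that uses only textbook results. One geometric series supplies the estimates on local times. One computation of a characteristic function gives both the finite-dimensional limits and tightness. Tightness follows by evaluating the characteristic function at a Gaussian argument, so the rewards process need not be truncated.

## 1. The theorem and what is new

Let $W$ be a symmetric random variable with
$$P(W>x)\sim\sigma^\alpha x^{-\alpha}\quad(x\to\infty),\qquad 0<\alpha<2,\quad \sigma>0.$$
Let $V$ be integer valued with mean $0$ and variance $1$, and let $d$ be the greatest common divisor of its possible values. Let $(W_k)_{k\in\mathbb Z}$ be i.i.d. copies of $W$, and let $S$ be an independent random walk from $0$ with steps distributed as $V$. The reward of one user, linearly interpolated between integer times, is
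$$R(t)=\int_0^t W_{S_{\lceil u\rceil}}\,du .$$
Let $R^{(1)},R^{(2)},\dots$ be independent copies of $R$.

Let $L(t,x)$ be the jointly continuous local time of a standard Brownian motion $B$. The *FBM-1/2-local time fractional symmetric $\alpha$-stable motion* $Y$ is the integral of $L$ against a symmetric $\alpha$-stable random measure with control measure $\mu=P\otimes\mathrm{Leb}$. Equivalently,
$$E\exp\Big(i\sum_j\theta_jY(t_j)\Big)=\exp\Big(-\int\Big|\sum_j\theta_jL(t_j,\cdot)\Big|^\alpha d\mu\Big).$$
The proof will show that this integral is finite and that $Y$ has a continuous version. Put
$$c=2\sigma^\alpha\int_0^\infty y^{-\alpha}\sin y\,dy .$$

**Theorem** ([CS, Theorem 7.1]). *For every sequence of positive integers $b_n\to\infty$, the processes*
$$X_n(t)=\frac{d^{1/\alpha-1}}{\big(n\,b_n^{(\alpha+1)/2}\big)^{1/\alpha}}\sum_{m=1}^nR^{(m)}(b_nt),\qquad t\ge0,$$
*converge weakly in $C[0,\infty)$ to $c^{1/\alpha}Y$.*

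For $d=1$ this is exactly the statement in [CS], where $d=1$ is tacitly assumed. The stated hypotheses also allow $d>1$, for example $P(V=2)=P(V=-2)=1/8$ and $P(V=0)=3/4$. The factor $d^{1/\alpha-1}$ is then needed.

### Previous proofs

The proof in [CS] uses Borodin's coupling of random walk and Brownian local times. It also uses contraction inequalities, a convergence criterion for triangular arrays, heavy-tailed large deviations, and estimates of Kesten and Spitzer [KS]. Tightness is proved by truncating the rewards.

The simplest earlier proof that I know is due to Dombry and Guillotin-Plantard [DG1], who also allow stable walks and asymmetric rewards. They use characteristic functions. They import the convergence in law of local time functionals, and several local time estimates, from [KS]. They then prove uniform integrability from higher moments of the range and of the number of self-intersections. Tightness is again a separate truncation argument.

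In [DG2] the same authors prove convergence in law of the local times in $L^p$, using a compactness criterion and the spatial increment estimates of [KS]. Variants of the model are treated in [CD], [JM] and [T].

### What is new

The contribution is the proof, which removes three parts of the earlier arguments.

1. **No result on random walk local times is imported.** One explicit Fourier bound gives both their regularity in time and their convergence in $L^2(\mu)$.
2. **There is no uniform integrability estimate.** Since the convergence holds in $L^2(\mu)$, dominated convergence suffices. No moment above the second is used.
3. **There is no truncation argument for tightness.** Tightness follows from an inequality already obtained for the finite-dimensional distributions. This also gives a tail bound for Hölder norms, uniformly in $n$.

Beyond elementary analysis and probability, we use Donsker's theorem, Skorokhod's representation theorem, Doob's inequality, Plancherel's theorem, and the theorems of Lévy and Prokhorov.

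The individual devices are classical. The Fourier approach to local times goes back to Berman [B]; see [C] for its use with random walks. Conditioning on the walk comes from [KS]. Hölder's inequality on the range of the walk appears in [CS] and [DG1]. Gaussian averaging of a characteristic function is the device used to prove the theorems of Sazonov and Minlos; see [VTC].

## 2. Setup

Fix $T>0$. All times below lie in $[0,T]$. Constants $C$ may depend on $T$ and on the laws of $V$ and $W$, but never on $n$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, so that $\|f\|^2=E\int_{\mathbb R}f(x)^2dx$.

**The rewards.** We use only the standard fact that
$$\psi(u):=1-Ee^{iuW}=|u|^\alpha\rho(u),\qquad \rho\text{ bounded},\qquad \lim_{u\to0}\rho(u)=\rho(0):=c. \tag{1}$$
To verify it, note that $P(|W|>x)\le Cx^{-\alpha}$ for all $x>0$. For fixed $A$ and $u\downarrow0$, dominated convergence gives
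$$u^{-\alpha}E\big[1-\cos\min(u|W|,A)\big]=\int_0^Au^{-\alpha}P(u|W|>y)\sin y\,dy\longrightarrow2\sigma^\alpha\int_0^Ay^{-\alpha}\sin y\,dy.$$
The left side differs from $\rho(u)=\rho(-u)$ by at most $CA^{-\alpha}$. Letting $A\to\infty$ gives the limit in (1). Boundedness follows because $|\psi|\le2$.

**The walk.** Write $b=b_n$, $\delta=d/\sqrt b$ and $a=(n/\delta)^{1/\alpha}$, so that $\delta\to0$ and $a\to\infty$. Define
$$B_n(u)=\frac{S_{\lceil bu\rceil}}{\sqrt b}\in\delta\mathbb Z,\qquad L_n(t,x)=\frac1\delta\int_0^t\mathbf 1\{B_n(u)\le x<B_n(u)+\delta\}\,du .$$
The function $L_n(t)=L_n(t,\cdot)$ is constant on each cell $[k\delta,(k+1)\delta)$, and $R(bt)=b\delta\sum_kW_{kd}L_n(t,k\delta)$. Hence
$$X_n(t)=\frac1a\sum_{m=1}^n\sum_{k\in\mathbb Z}W^{(m)}_{kd}\,L_n^{(m)}(t,k\delta). \tag{2}$$

For each $n$, only the law of $B_n$ matters. By the theorems of Donsker and Skorokhod, we may therefore realize all the $B_n$ and $B$ on one probability space so that $B_n\to B$ uniformly on $[0,T]$, almost surely.

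For all $t\le T$, both $L_n(t)$ and $L(t)$ vanish outside the set
$$K_n=\Big\{(\omega,x):\ |x|\le\delta+\sup_{[0,T]}|B_n|+\sup_{[0,T]}|B|\Big\}.$$
Since $EB_n(T)^2\le T+1$, Doob's inequality gives $\mu(K_n)\le C$. By Hölder's inequality,
$$\int|f|^\alpha d\mu\le C\|f\|^\alpha\qquad\text{whenever $f$ vanishes outside $K_n$.} \tag{3}$$

## 3. Proof of the theorem

### Step 1. Local times

**Lemma 1.** *We have $\|L_n(t)-L_n(s)\|^2\le C|t-s|^{3/2}$ and $\|L_n(t)-L(t)\|\to0$.*

*Proof.* The Fourier transforms in $x$ are
$$\hat L_n(t,\xi)=\kappa(\delta\xi)\int_0^te^{i\xi B_n(u)}du,\qquad \hat L(t,\xi)=\int_0^te^{i\xi B(u)}du,$$
where $\kappa(v)=\int_0^1e^{ivy}dy=(e^{iv}-1)/(iv)$.

Let $\chi(v)=Ee^{ivV/d}$. Then
$$|e^{iv}-1|^2\le C\,|1-\chi(v)|\qquad(v\in\mathbb R). \tag{4}$$
Indeed, both sides are continuous and $2\pi$-periodic. The right side vanishes only on $2\pi\mathbb Z$, because the values of $V/d$ generate $\mathbb Z$. Finally, $1-\chi(v)\sim v^2/(2d^2)$ as $v\to0$.

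Let $h=t-s>0$, $v=\delta\xi$ and $z=\chi(v)$, and suppose first that $v\notin2\pi\mathbb Z$. For $u\le r$,
$$Ee^{i\xi(B_n(r)-B_n(u))}=z^{\lceil br\rceil-\lceil bu\rceil}.$$
The quantity $b\int_u^tz^{\lceil br\rceil-\lceil bu\rceil}dr$ is a finite geometric series in $z$, except that its first and last terms carry weights in $[0,1]$. Its modulus is therefore at most $2+2/|1-z|\le6/|1-z|$. Using (4) and $bv^2=d^2\xi^2$, we get
$$E|\hat L_n(t,\xi)-\hat L_n(s,\xi)|^2=2|\kappa(v)|^2\operatorname{Re}\int_s^t\!\!\int_u^tz^{\lceil br\rceil-\lceil bu\rceil}dr\,du\le\frac{12h\,|e^{iv}-1|^2}{bv^2\,|1-\chi(v)|}\le\frac{Ch}{\xi^2}.$$
The left side vanishes if $v\in2\pi\mathbb Z\setminus\{0\}$, and it never exceeds $h^2$. So for all $\xi\neq0$,
$$E|\hat L_n(t,\xi)-\hat L_n(s,\xi)|^2\le\min(h^2,\,Ch/\xi^2). \tag{5}$$
The integral of the right side over $\mathbb R$ is $4\sqrt C\,h^{3/2}$. Plancherel's theorem gives the first assertion.

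For fixed $\xi$, we have $\hat L_n(t,\xi)\to\hat L(t,\xi)$ almost surely, and these variables are bounded by $t$. Hence $E|\hat L_n(t,\xi)-\hat L(t,\xi)|^2\to0$. In particular, (5) with $s=0$ also holds for $\hat L$, so this expectation is at most $4\min(t^2,Ct/\xi^2)$. Dominated convergence in $\xi$ and Plancherel's theorem give the second assertion. ∎

By Lemma 1 and (3), $L(t)\in L^\alpha(\mu)$. Thus $Y$ is well defined.

### Step 2. The characteristic function

Let $\Lambda$ be a functional on paths of the form $\Lambda y=\sum_j\theta_jy(t_j)$, a finite sum with real coefficients. Thus $\Lambda X_n$ is a random variable, while $\Lambda L_n$ and $\Lambda L$ belong to $L^2(\mu)$.

**Lemma 2.** *With $C$ independent of $n$ and $\Lambda$,*
$$|1-Ee^{i\Lambda X_n}|\le C\,\|\Lambda L_n\|^\alpha. \tag{6}$$
*Moreover, $Ee^{i\Lambda X_n}\to\exp\big(-c\int|\Lambda L|^\alpha d\mu\big)$.*

*Proof.* Put $f_n=\Lambda L_n$, $f=\Lambda L$ and $p_k=\psi(f_n(k\delta)/a)$. Only finitely many $p_k$ are nonzero, and $|1-p_k|\le1$. Conditioning on the walks in (2) gives
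$$Ee^{i\Lambda X_n}=\Big(E\prod_k(1-p_k)\Big)^n=\Big(1-\frac{ED_n}{n}\Big)^n,\qquad D_n:=n\Big(1-\prod_k(1-p_k)\Big). \tag{7}$$
Since $n/a^\alpha=\delta$ is the length of a cell,
$$Q_n:=n\sum_kp_k=\int|f_n|^\alpha\rho(f_n/a)\,dx,\qquad A_n:=n\sum_k|p_k|\le C\int|f_n|^\alpha dx.$$
The telescoping identity $1-\prod_k(1-p_k)=\sum_kp_k\prod_{j<k}(1-p_j)$ gives
$$|D_n|\le A_n,\qquad|D_n-Q_n|\le A_n^2/n. \tag{8}$$
For the second bound, apply the identity once more to get $|1-\prod_{j<k}(1-p_j)|\le\sum_j|p_j|$.

Since $|1-w^n|\le n|1-w|$ for $|w|\le1$, (7) and (8) give $|1-Ee^{i\Lambda X_n}|\le EA_n$. Now (6) follows from (3).

For the limit, by (7) it suffices to show that $ED_n\to c\int|f|^\alpha d\mu$. Lemma 1 and (3) give $\int|f_n-f|^\alpha d\mu\to0$. So every subsequence has a further subsequence along which
$$G:=|f|^\alpha+\sum_n|f_n-f|^\alpha\in L^1(\mu).$$
Along it, $f_n\to f$ $\mu$-almost everywhere and $|f_n|^\alpha\le2G$. By (1) and dominated convergence in $x$, we have $Q_n\to c\int|f|^\alpha dx$ almost surely.

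Also $A_n\le C\int G\,dx$, which is an integrable random variable. By (8), $D_n$ is dominated by this variable and has the same almost sure limit as $Q_n$. Hence $ED_n\to c\int|f|^\alpha d\mu$ along the further subsequence, and therefore along the whole sequence. ∎

### Step 3. Tightness

For $\alpha\le1$ the increments of $X_n$ have too few moments for Kolmogorov's criterion. We instead apply (6) to all dyadic increments at once.

**Lemma 3.** *For $0<\gamma<1/4$ there is a constant $C_\gamma$ such that, for all $n$ and all $\lambda>0$,*
$$P\Big(\sup_{0\le s<t\le T}\frac{|X_n(t)-X_n(s)|}{(t-s)^\gamma}>\lambda\Big)\le C_\gamma\lambda^{-\alpha}.$$

*Proof.* For $I=[s,t]$ write $y(I)=y(t)-y(s)$. Call the intervals $[jT2^{-q},(j+1)T2^{-q}]$, with $q\ge0$ and $0\le j<2^q$, dyadic. Let $\mathcal F$ be a finite family of dyadic intervals. Let $(g_I)_{I\in\mathcal F}$ be i.i.d. standard Gaussian variables, independent of everything else, and write $E_g$ for expectation over them. Set
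$$\Lambda y=\sum_{I\in\mathcal F}g_I\,\frac{y(I)}{\lambda|I|^\gamma}.$$
By Lemma 1,
$$E_g\|\Lambda L_n\|^2=\sum_{I\in\mathcal F}\frac{\|L_n(I)\|^2}{\lambda^2|I|^{2\gamma}}\le\frac C{\lambda^2}\sum_{q\ge0}2^q(T2^{-q})^{3/2-2\gamma}\le\frac{C_\gamma}{\lambda^2}.$$
Now average (6) over the $g_I$. Fubini's theorem and Jensen's inequality give
$$E\Big[1-\exp\Big(-\frac12\sum_{I\in\mathcal F}\frac{X_n(I)^2}{\lambda^2|I|^{2\gamma}}\Big)\Big]=E_g\big[1-Ee^{i\Lambda X_n}\big]\le C\big(E_g\|\Lambda L_n\|^2\big)^{\alpha/2}\le C_\gamma\lambda^{-\alpha}.$$
The integrand on the left is nonnegative. It exceeds $1-e^{-1/2}$ whenever $|X_n(I)|>\lambda|I|^\gamma$ for some $I\in\mathcal F$. Let $\mathcal F$ increase to the family of all dyadic intervals. We find that, outside an event of probability at most $C_\gamma\lambda^{-\alpha}$,
$$|X_n(I)|\le\lambda|I|^\gamma\quad\text{for every dyadic } I. \tag{9}$$

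An interval $[s,t]$ with dyadic endpoints is the union of its maximal dyadic subintervals, and at most two of these have any given length. So (9) implies
$$|X_n(t)-X_n(s)|\le\frac{2\lambda}{1-2^{-\gamma}}\,(t-s)^\gamma.$$
By continuity this holds for all $s<t$. Rescaling $\lambda$ finishes the proof. ∎

**Conclusion.** Since $X_n(0)=0$, Lemma 3 and the Arzelà–Ascoli theorem show that $(X_n)$ is tight in $C[0,T]$. As $T$ is arbitrary, it is tight in $C[0,\infty)$. By Lemma 2, its finite-dimensional distributions converge to those of $c^{1/\alpha}Y$. Hence $Y$ has a continuous version, and $X_n\Rightarrow c^{1/\alpha}Y$ in $C[0,\infty)$. ∎

## 4. Stable walks and asymmetric rewards

This section is not needed for the theorem. It shows that the same proof covers the laws treated in [DG1], so its brevity does not come from narrower hypotheses.

Suppose that $V$ is integer valued and that, as $u\downarrow0$,
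$$1-Ee^{iuW}\sim cu^\alpha,\qquad1-Ee^{iuV}\sim c'u^\beta.$$
Here $0<\alpha\le2$, $1<\beta\le2$, and $c,c'$ are complex numbers with positive real parts. These conditions say that $W$ and $V$ lie in normal domains of attraction of nondegenerate strictly stable laws. In particular $EV=0$.

Let $B$ be the Lévy process with $Ee^{iuB(t)}=e^{-c'tu^\beta}$ for $u>0$, and let $L$ be its jointly continuous local time. Put
$$\delta=db^{-1/\beta},\qquad a=(n/\delta)^{1/\alpha},\qquad B_n(u)=b^{-1/\beta}S_{\lceil bu\rceil}.$$

**Proposition.** *The processes $X_n(t)=(ab\delta)^{-1}\sum_{m\le n}R^{(m)}(bt)$ converge weakly in $C[0,\infty)$ to the process $X$ with*
$$Ee^{i\Lambda X}=\exp\Big(-\int\big(c\,(\Lambda L)_+^\alpha+\bar c\,(\Lambda L)_-^\alpha\big)\,d\mu\Big).$$

*Proof.* Formula (2) is unchanged. Four adjustments are needed.

1. *The coupling.* Skorokhod's stable invariance principle replaces Donsker's theorem. Almost surely, $B_n(u)\to B(u)$ at every continuity point of $B$, hence for almost every $u$. This is all that Lemma 1 uses.

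2. *Inequality (3).* We have $|1-Ee^{i\xi B_n(T)}|\le C|\xi|^\beta$. The standard inequality
$$P(|Z|>2/\varepsilon)\le\varepsilon^{-1}\int_{-\varepsilon}^{\varepsilon}|1-Ee^{i\xi Z}|\,d\xi$$
gives $P(|B_n(T)|>\lambda)\le C\lambda^{-\beta}$, and likewise for $B(T)$. Doob's inequality in $L^p$ with $1<p<\beta$ then gives $\mu(K_n)\le C$.

3. *The exponents.* Inequality (4) becomes $|e^{iv}-1|^\beta\le C|1-\chi(v)|$. Since $|\kappa|^2\le|\kappa|^\beta$, the bound in (5) becomes $\min(h^2,Ch|\xi|^{-\beta})$. So Lemma 1 holds with $2-1/\beta$ in place of $3/2$, and Lemma 3 holds for $0<\gamma<(1-1/\beta)/2$.

4. *The limit.* The bounded function $\rho$ now has the one-sided limits $c$ and $\bar c$ at $0$. Hence $|f_n|^\alpha\rho(f_n/a)\to cf_+^\alpha+\bar cf_-^\alpha$ wherever $f_n\to f$. Nothing else in Lemmas 2 and 3 uses symmetry or the strict inequality $\alpha<2$. ∎

## References

[B] S. M. Berman, Local times and sample function properties of stationary Gaussian processes, *Trans. Amer. Math. Soc.* 137 (1969), 277–299.

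[C] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, Amer. Math. Soc., 2010.

[CD] S. Cohen and C. Dombry, Convergence of dependent walks in a random scenery to fBm-local time fractional stable motions, arXiv:0805.3054.

[CS] S. Cohen and G. Samorodnitsky, Random rewards, fractional Brownian local times and stable self-similar processes, *Ann. Appl. Probab.* 16 (2006), 1432–1461; arXiv:math/0610272.

[DG1] C. Dombry and N. Guillotin-Plantard, Discrete approximation of a stable self-similar stationary increments process, *Bernoulli* 15 (2009), 195–222; arXiv:0801.2753.

[DG2] C. Dombry and N. Guillotin-Plantard, A functional approach for random walks in random sceneries, *Electron. J. Probab.* 14 (2009), 1495–1512; arXiv:0903.1071.

[JM] P. Jung and G. Markowsky, Random walks at random times: convergence to iterated Lévy motion, fractional stable motions, and other self-similar processes, arXiv:1105.3130.

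[KS] H. Kesten and F. Spitzer, A limit theorem related to a new class of self similar processes, *Z. Wahrsch. Verw. Gebiete* 50 (1979), 5–25.

[T] Ł. Treszczotko, Random walks in doubly random scenery, arXiv:1802.09038.

[VTC] N. N. Vakhania, V. I. Tarieladze and S. A. Chobanyan, *Probability Distributions on Banach Spaces*, Reidel, 1987.
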